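# A short proof of the existence of fundamental gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borne and Vistoli proved that a concentrated, geometrically reduced fibered category with only constant global functions has a fundamental gerbe for every stable class of virtually nilpotent groups. We give a short proof that needs neither their theory of well-founded actions nor Nori-reduced morphisms. It rests on the construction of a single invariant function, and it uses the hypothesis "concentrated" only for set-theoretic reasons. We also show that, over an algebraically closed field, the projective line alone forces virtual nilpotence.

## 1. Introduction

Fix a field $\kappa$. A *fibered category* is a category fibered in groupoids over affine $\kappa$-schemes, and $\mathcal O(X)$ means $H^0(X,\mathcal O_X)$. An *algebraic group* is an affine group scheme of finite type over a field, possibly nonreduced. We use the definitions of [BV19].

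- $X$ is *reduced* if every morphism from $X$ to an algebraic stack $E$ factors through $E_{\rm red}$. It is *geometrically reduced* if this remains true after every extension of $\kappa$.
- $X$ is *concentrated* if it receives a representable, quasi-compact, quasi-separated, faithfully flat morphism from an affine scheme.
- An algebraic group $G$ over $\ell$ is *virtually nilpotent* if $(G_{\bar\ell})^0_{\rm red}$ is nilpotent.
- An *affine gerbe* is an fpqc gerbe over $\kappa$ with affine diagonal and an affine chart. It is *of finite type* if it is an algebraic stack of finite type.

Let $\mathcal C$ be a class of algebraic groups over extensions of $\kappa$. A *$\mathcal C$-gerbe* is an affine gerbe of finite type whose automorphism groups at all field-valued points lie in $\mathcal C$. A *pro-$\mathcal C$-gerbe* is a gerbe that is a projective limit of $\mathcal C$-gerbes. A *$\mathcal C$-fundamental gerbe* of $X$ is a morphism $X\to\Pi$ to a pro-$\mathcal C$-gerbe such that
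$$\operatorname{Hom}(\Pi,\Delta)\longrightarrow\operatorname{Hom}(X,\Delta)\tag{1}$$
is an equivalence for every pro-$\mathcal C$-gerbe $\Delta$.

Call $X$ *small* if, for each affine gerbe $\Gamma$ of finite type, the isomorphism classes of morphisms $X\to\Gamma$ form a set. Concentrated fibered categories are small, by descent along the given cover. For the same reason, so are all schemes and algebraic stacks.

**Theorem 1.** *Let $\mathcal C$ be a class of virtually nilpotent algebraic groups, closed under isomorphisms, binary products and closed subgroup schemes. Let $X$ be a geometrically reduced fibered category with $\mathcal O(X)=\kappa$. If $X$ is concentrated, or merely small, then it has a $\mathcal C$-fundamental gerbe.*

### Previous work

Nori [No] constructed the fundamental group scheme of a pointed scheme for finite groups and for unipotent groups. Borne and Vistoli constructed the fundamental gerbe for finite groups in [BV15].

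In [BV19, Theorem 7.1] they proved Theorem 1 for concentrated $X$ and *stable* $\mathcal C$. Stability means that $\mathcal C$ is also closed under field extensions, quotients and inner forms. Theirs is the only proof of the general statement that I know. Later work, such as [TZ], quotes it. It has two parts.

1. They develop well-founded actions and well-founded groups (§6). They reduce to smooth groups and then to connected groups, treat abelian and unipotent groups separately, and combine the two cases. They apply the result to a description of fiber products of classifying stacks (§3).
2. They introduce Nori-reduced morphisms (§7). They prove that these exist by a descending chain argument, prove a uniqueness lemma for arrows between them, and take their limit.

### What is new

Lemma 2 below replaces the theory of well-founded actions. We keep the action fixed and improve one function until it is invariant, so no hypothesis on invariants has to be carried through a chain of reductions. The observation that makes this possible is that the relevant torus orbits are cosets of subtori, and hence closed.

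Nori-reduced morphisms, with their existence and uniqueness lemmas, are dropped altogether. We take the limit over *all* morphisms from $X$ to $\mathcal C$-gerbes. These form a cofiltered category by Proposition 3.

The proof also removes the quasi-compactness and quasi-separatedness assumptions on $X$. Section 6, which is independent of the rest, sharpens the converse given in [BV19].

Several ideas are borrowed. Using the whole cofiltered category follows Nori's treatment of finite pointed torsors [No, Chapter II]. Recognizing a closed image as a gerbe by finding a single orbit comes from [BV19]. Taking reductive and then unipotent invariants in a stable ideal is an argument of Renner and Rittatore [RR, §3], who assume that generic orbits of the whole group are closed. No result of these three papers is used in our proofs.

## 2. Standard facts

**(A) Algebraic groups.** Over an algebraically closed field, a smooth connected nilpotent algebraic group is the direct product of a torus and a unipotent group, and this torus contains every subtorus [Bo, 10.6].

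Over such a field, an algebraic group $H$ acting on a nonempty affine scheme $V$ of finite type has a closed orbit. The orbit map identifies $H/K$, where $K$ is the stabilizer, with a closed $H$-stable subscheme of $V$ ([Bo, 1.8], [DG, III, §3, 5.2]).

**(B) Gerbes.** Let $\Gamma$ be an affine gerbe and $\xi\in\Gamma(k)$, with $k$ a field. By the definition of a gerbe, every object of $\Gamma$ is fpqc locally isomorphic to a pullback of $\xi$. Hence $\Gamma_k\simeq B\underline{\operatorname{Aut}}(\xi)$, and an isomorphism between two morphisms from $\Gamma$ to an fpqc stack is determined by its value at $\xi$.

**(C) Limits** [BV15, §3]. Let $\Pi=\varprojlim\Gamma_i$ be the limit of a projective system (a pseudofunctor) of affine gerbes indexed by a directed set. If $\Pi$ is nonempty, it is an affine gerbe. Every morphism from $\Pi$ to an affine gerbe of finite type then factors, up to isomorphism, through some $\Gamma_i$.

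These statements follow by the usual finite presentation argument from the fact that the Isom schemes of $\Pi$ are the limits of the affine, faithfully flat Isom schemes of the $\Gamma_i$.

**(D) Cofiltered categories** [SGA4, I, 8.1.3 and 8.1.6]. A nonempty category is *cofiltered* if any two objects receive arrows from a common object, and any two parallel arrows become equal after precomposition with some arrow. An essentially small cofiltered category admits a projective system $(e_i)$, indexed by a directed set, such that:

- (D1) every object receives an arrow from some $e_i$;
- (D2) any two parallel arrows with source $e_i$ become equal after precomposition with some transition arrow $e_j\to e_i$.

**(E) Closed images.** Let $X\to E$ be a morphism from a fibered category to an algebraic stack. Let $J$ be the sum of all quasi-coherent ideals of $\mathcal O_E$ that vanish on $X$. It defines the *closed image* $Z\subset E$, the smallest closed substack through which the morphism factors.

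For every field extension $k/\kappa$, the closed image of $X_k\to E_k$ is $Z_k$. Indeed, a $\kappa$-basis of $k$ writes $\mathcal O_E\otimes_\kappa k$ as a direct sum of copies of $\mathcal O_E$. If a quasi-coherent ideal $J'\subset\mathcal O_E\otimes_\kappa k$ vanishes on $X_k$, then its coordinate projections are quasi-coherent ideals vanishing on $X$. Hence $J'\subset J\otimes_\kappa k$.

## 3. An invariant function

**Lemma 2.** *Let $u,v\colon H\to G$ be homomorphisms of virtually nilpotent algebraic groups over an algebraically closed field $k$. Let $H$ act on $G$ by*
$$h\cdot y=v(h)\,y\,u(h)^{-1}.$$
*Let $V\subset G$ be a nonempty closed $H$-stable subscheme such that $[V/H]$ is reduced and $k[V]^H=k$. Then $V\cong H/K$ for a closed subgroup scheme $K$, so that $[V/H]\simeq BK$.*

*Proof.* We show that every nonzero $H$-stable ideal $I\subset k[V]$ contains a nonzero invariant, and is therefore the unit ideal. The ideal of a closed orbit $H/K\subset V$ must then be zero, which proves the lemma.

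Since $[V/H]$ is reduced, $I$ is not nilpotent. So there is a point $y\in V(k)$ outside the zero set of $I$. Let $\bar I$ be the image of $I$ in $k[V_{\rm red}]$. By (A), write $H^0_{\rm red}=S\times U$ with $S$ a torus and $U$ unipotent.

*The torus.* For $s\in S$ we have
$$s\cdot y=y\,\rho(s),\qquad \rho(s)=\bigl(y^{-1}v(s)y\bigr)\,u(s)^{-1}.$$
Both factors of $\rho$ are homomorphisms from $S$ to the unique maximal torus of $G^0_{\rm red}$. Thus $\rho$ is a homomorphism, and the orbit $S\cdot y=y\rho(S)$ is closed. This orbit misses the zero set of $I$, so some element of $\bar I$ equals $1$ on it. The component of $S$-weight zero of that element also lies in $\bar I$ and equals $1$ on the orbit. Hence $\bar I^{\,S}\neq0$.

*The unipotent group.* The group $U$ acts on $\bar I^{\,S}$. Being unipotent, it fixes a nonzero element $b$.

*The components.* The element $b$ is fixed by $H^0(k)$, so it has finitely many translates $b_1,\dots,b_n$ under $H(k)$. The nonleading coefficients of $\prod_i(t-b_i)$ lie in $\bar I$ and are $H(k)$-invariant. They are not all zero, since $b$ is a root and $b^n\ne0$. Lift a nonzero one to $c\in I$. Then $c$ is not nilpotent.

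*The nilpotents.* The function $\delta(h,z)=c(h\cdot z)-c(z)$ on $H\times V$ vanishes at every $k$-point, so it is nilpotent. In characteristic $0$, the group $H$ is smooth, so $V$ and $H\times V$ are smooth over $[V/H]$ and hence reduced. Then $\delta=0$, and $c$ is invariant. In characteristic $p$, we have $\delta^q=0$ for some power $q$ of $p$, which says that $c^q$ is invariant. ∎

## 4. Descending an isomorphism

In this section and the next, $X$ and $\mathcal C$ are as in Theorem 1. Since $\mathcal O(X)\neq0$, we can fix a point $x\in X(k)$ over some algebraically closed extension $k$ of $\kappa$.

**Proposition 3.** *Let $u,v\colon\Gamma\to\Delta$ be morphisms of $\mathcal C$-gerbes, let $f\colon X\to\Gamma$ be a morphism, and let $\alpha\colon uf\to vf$ be an isomorphism. Then $f$ factors as*
$$X\longrightarrow Z\xrightarrow{\ r\ }\Gamma,$$
*where $Z$ is a $\mathcal C$-gerbe and $\alpha$ is the pullback of an isomorphism $ur\to vr$.*

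*Proof.* Let $E$ be the stack of pairs $(\xi,\phi)$, where $\xi$ is an object of $\Gamma$ and $\phi\colon u\xi\to v\xi$ is an isomorphism. The projection $E\to\Gamma$ is a base change of the diagonal of $\Delta$, so it is affine and of finite type.

The pair $(f,\alpha)$ defines a morphism $X\to E$. Let $Z$ be its closed image and $r\colon Z\to\Gamma$ the projection. The tautological isomorphism $ur\to vr$ pulls back to $\alpha$.

Being affine and of finite type over $\Gamma$, the stack $Z$ is an fpqc stack, algebraic of finite type, with affine diagonal. Its automorphism groups are closed subgroups of those of $\Gamma$, so they lie in $\mathcal C$. It remains to show that $Z$ is a gerbe. This condition is fpqc local, so we may check it over $k$.

Put $\xi=f(x)$, $H=\underline{\operatorname{Aut}}(\xi)$ and $G=\underline{\operatorname{Aut}}(u\xi)$. Identify $v\xi$ with $u\xi$ by $\alpha_x$, so that $u$ and $v$ induce homomorphisms $H\to G$. We have $\Gamma_k=BH$. The fiber of $E_k$ over $\xi$ is $\underline{\operatorname{Isom}}(u\xi,v\xi)=G$, on which $H$ acts as in Lemma 2. Therefore
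$$E_k=[G/H],\qquad Z_k=[V/H],$$
where $V\subset G$ is a closed $H$-stable subscheme containing $1$. We check the two hypotheses of Lemma 2.

- By (E), $Z_k$ is the closed image of $X_k$. Since $X_k$ is reduced, it maps into $(Z_k)_{\rm red}$. So $Z_k$ is reduced.
- A function $a\in\mathcal O(Z)$ pulls back to a constant $c\in\kappa$ on $X$. Then $X$ maps into the closed substack defined by $a-c$, so $a=c$. Thus $\mathcal O(Z)=\kappa$, and flat base change gives $k[V]^H=\mathcal O(Z_k)=k$.

By Lemma 2, $Z_k\simeq BK$ is a gerbe. ∎

## 5. Proof of Theorem 1

Consider all pairs $(\Gamma,f)$, where $\Gamma$ is a $\mathcal C$-gerbe and $f\colon X\to\Gamma$ is a morphism. We may assume that such a pair exists. Otherwise the empty limit $\operatorname{Spec}\kappa$ has the required property.

A *map* $(\Gamma,f)\to(\Delta,g)$ is a morphism $u\colon\Gamma\to\Delta$ together with an isomorphism $\theta\colon uf\to g$. An *isomorphism* of parallel maps $(u,\theta)\to(v,\eta)$ is an isomorphism $u\to v$ whose pullback to $X$ is $\eta^{-1}\theta$. There is at most one, by (B) applied to $f(x)$.

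Let $\mathcal I$ be the category of pairs and isomorphism classes of maps. It is essentially small, because $X$ is small and affine gerbes of finite type are small and form a set up to equivalence. This is the only use of the smallness of $X$.

**The category $\mathcal I$ is cofiltered.** The pair $(\Gamma\times\Delta,(f,g))$ maps to both $(\Gamma,f)$ and $(\Delta,g)$. Given parallel maps $(u,\theta)$ and $(v,\eta)$, apply Proposition 3 to $\alpha=\eta^{-1}\theta$. The two maps become isomorphic after precomposition with $r$.

**Construction of $\Pi$.** Take a projective system $(\Gamma_i,f_i)$ in $\mathcal I$ as in (D), and choose maps $t_{ij}$ representing its transition arrows. The isomorphisms of maps $t_{ij}t_{jl}\cong t_{il}$ are unique, so they satisfy the cocycle condition. Thus the $\Gamma_i$ form a projective system of gerbes, and the $f_i$ define a morphism
$$f\colon X\longrightarrow\Pi:=\varprojlim\Gamma_i .$$
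The limit contains the point $f(x)$, so it is a pro-$\mathcal C$-gerbe by (C).

**The universal property.** Both sides of (1) commute with projective limits in $\Delta$, so we may assume that $\Delta$ is a $\mathcal C$-gerbe.

The functor (1) is faithful by (B), applied to $f(x)$. It is essentially surjective by (D1): every morphism $X\to\Delta$ factors through some $\Gamma_i$, and hence through $\Pi$.

For fullness, take two morphisms $\Pi\to\Delta$. By (C), we may assume that they come from morphisms $u,v\colon\Gamma_i\to\Delta$. An isomorphism $\alpha\colon uf_i\to vf_i$ gives two maps
$$(u,\alpha),\ (v,\mathrm{id})\colon\ (\Gamma_i,f_i)\longrightarrow(\Delta,vf_i).$$
By (D2), they become isomorphic on some $\Gamma_j$. This says that $\alpha$ is the pullback of an isomorphism on $\Gamma_j$, and hence of one on $\Pi$. ∎

## 6. The projective line forces virtual nilpotence

Over an algebraically closed field, Borne and Vistoli show that virtual nilpotence is necessary, using quotient stacks as test objects [BV19, §7]. In the arXiv version they add that schemes suffice, but omit the proof as "somewhat complicated". In fact, one scheme suffices.

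**Proposition 4.** *Let $\kappa$ be algebraically closed. If a stable class $\mathcal C$ contains a group $G$ over $\kappa$ that is not virtually nilpotent, then $\mathbb P^1$ has no $\mathcal C$-fundamental gerbe.*

*Proof.* Put $N=G^0_{\rm red}$. The centralizer of a maximal torus of $N$ is nilpotent [Bo, 12.1], so that torus is not central. Hence some cocharacter $\lambda\colon\mathbb G_m\to N$ is not central.

Let $U(\lambda)$ be the subgroup of those $g\in N$ with $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$. The multiplication map
$$U(\lambda^{-1})\times Z_N(\lambda)\times U(\lambda)\longrightarrow N$$
is an open immersion [CGP, 2.1.8], and $\dim Z_N(\lambda)<\dim N$. After possibly inverting $\lambda$, we can therefore choose $g\ne1$ in $U(\lambda)(\kappa)$. The morphism $t\mapsto\lambda(t)g\lambda(t)^{-1}$ extends to $c\colon\mathbb A^1\to G$, with
$$c(0)=1,\qquad c(1)=g,\qquad c(ta)=\lambda(t)c(a)\lambda(t)^{-1}.$$

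Let $P\to\mathbb P^1$ be the right $G$-torsor obtained as the quotient of $(\mathbb A^2\smallsetminus0)\times G$ by the action $t\cdot(a,b,h)=(ta,tb,\lambda(t)h)$ of $\mathbb G_m$. The formula
$$(a,b,h)\longmapsto(a,b,c(a)h)$$
defines an automorphism of $P$. It is the identity over $[0:1]$, but not over $[1:0]$.

Since $\mathcal C$ is stable, $BG$ is a $\mathcal C$-gerbe. If a fundamental gerbe $\mathbb P^1\to\Pi$ existed, our automorphism would be the pullback of an automorphism of a morphism $\Pi\to BG$. That automorphism would be the identity at one point, and hence everywhere by (B). This is a contradiction. ∎
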